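\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\tE}{\widetilde{\mathcal E}}
\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\gp}{\gamma_{\cP}}
\newcommand{\tgp}{\tilde{\gamma}_{\cP}}
\newcommand{\eps}{\varepsilon}

\title{Counting graphs in order-dependent surfaces by cutting and regluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cE^g$ be the class of graphs which, when they have $n$ vertices, embed in a surface of Euler genus at most $g(n)$. McDiarmid and Saller showed that $\cE^g$ has the planar growth constant $\gp$ if $g(n)=o(n/\log^3 n)$, and they counted its labelled and unlabelled graphs to within an exponential factor if $g(n)=O(n)$. We give a short proof of both statements. We cut the surface into planar pieces along few edges, and count the ways to glue the pieces back. No map enumeration or estimate of vertex degrees is needed, and orientable and non-orientable surfaces are handled together. With a little more work the argument shows that $\cE^g$ has $(1+o(1))^n\gp^n\, g^g\, n!$ graphs on $n$ labelled vertices whenever $g(n)=o(n)$. This proves two conjectures of McDiarmid and Saller.
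\end{abstract}

\section{Introduction}
\label{sec.intro}

Let $g=g(n)$ be a \emph{genus function}, that is, a sequence of non-negative integers. A finite simple graph with $n$ vertices belongs to the class $\cE^g$ if it embeds in a surface of Euler genus at most $g(n)$. Requiring the surface to be orientable gives the class $\cO\cE^g$, and requiring it to be non-orientable gives $\cN\cE^g$. The sphere is allowed in both cases, so each class contains the class $\cP$ of planar graphs. An integer $h$ in place of $g$ denotes a constant function.

For a class $\cA$, write $\cA_n$ for its members with vertex set $[n]=\{1,\ldots,n\}$, and $\tA_n$ for their isomorphism classes. The \emph{growth constant} of $\cA$ is the limit of $(|\cA_n|/n!)^{1/n}$, and its \emph{unlabelled growth constant} is the limit of $|\tA_n|^{1/n}$, provided that the limit exists and is positive and finite. For planar graphs both constants exist~\cite{DVW,MSW}, so
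\begin{equation}\label{eqn.planar}
|\cP_n| = e^{o(n)}\,\gp^n\, n! \qquad\mbox{and}\qquad |\tP_n| = e^{o(n)}\,\tgp^n .
\end{equation}
This is the only enumerative result that we shall use. Much finer estimates are available: see Gim\'enez and Noy~\cite{GN}, who found that $\gp\approx 27.23$, and Stufler~\cite{Stufler} for the unlabelled case. Replacing the sphere by any fixed surface changes neither constant~\cite{McD}, and for labelled graphs there are again asymptotic formulae~\cite{BG,CFGMN}.

McDiarmid and Saller~\cite{MS} investigated what happens when the genus grows with $n$. Their main theorem shows that the numbers $|\cE^g_n|/n!$ cease to be exponentially bounded when $g(n)$ passes the order $n/\log n$, and that the growth constant is still $\gp$ when $g(n)=o(n/\log^3 n)$. Our aim is to prove their theorem simply. The method also closes the gap between these two ranges.

\section{Statement of results}
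\label{sec.results}

Below, $\cA^g$ may be any of $\cE^g$, $\cO\cE^g$, $\cN\cE^g$ and $\cO\cE^g\cap\cN\cE^g$. In formulae $g$ abbreviates $g(n)$, logarithms are natural, and any power with exponent $0$ equals $1$.

\subsection{Estimates for the classes $\cA^g$}

The first theorem is Theorem~1 of~\cite{MS}, except that part (a) is stated there under the stronger hypothesis $g(n)=o(n/\log^3 n)$.

\begin{theorem}\label{thm.main}
(a) If $g(n)=o(n/\log^2 n)$, then $|\cA^g_n| = (1+o(1))^n\,\gp^n\, n!$.

\noindent
(b) If $g(n)=O(n)$, then there are constants $c_1,c_2>0$ such that, for all large $n$,
\[ c_1^n\, g^g \;\leqslant\; |\cA^g_n|/n! \;\leqslant\; |\tA^g_n| \;\leqslant\; c_2^n\, g^g . \]
\end{theorem}

The inequalities in (b) are those proved in~\cite{MS}, where they are written as $|\cA^g_n|=2^{\Theta(n)}g^g\,n!$ and $|\tA^g_n|=2^{\Theta(n)}g^g$. For sublinear genus, our proof of (b) can be made to identify the exponential factor.

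\begin{theorem}\label{thm.sharp}
If $g(n)=o(n)$, then
\[ |\cA^g_n| = (1+o(1))^n\,\gp^n\, g^g\, n! \qquad\mbox{and}\qquad |\tA^g_n| = (1+o(1))^n\,\tgp^n\, g^g . \]
\end{theorem}

\begin{corollary}\label{cor.gc}
If $g(n)(\log n)/n\to c$, where $0\leqslant c<\infty$, then $\cA^g$ has growth constant $e^c\gp$ and unlabelled growth constant $e^c\tgp$. Further, $\cA^g$ has growth constant $\gp$ exactly when $g(n)=o(n/\log n)$, and likewise for the unlabelled growth constant $\tgp$.
\end{corollary}

The corollary proves the two conjectures in the concluding section of~\cite{MS}, and answers the question raised there about unlabelled growth constants.

\subsection{Relation to earlier work}

In~\cite{MS} the upper bound in (b) is reduced to counting unicellular maps, using a bound on polygon dissections and a connectivity theorem for bridge-addable classes. It is then derived from exact formulae for such maps, with separate orientable and non-orientable cases. Part (a) is built on this bound. For a dense set of values of $n$, a random graph in $\cA^g_n$ is shown to be likely to have linearly many leaves, and hence maximum degree $O(\log n)$. A theorem of Djidjev and Venkatesan~\cite{DV} then makes it planar by deleting few edges, and a final step deals with the other values of $n$.

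We split vertices instead of deleting edges, so large degrees do no harm and the random graph arguments disappear. The same cut gives the upper bound in (b), because all but $g$ of its edges can be glued back by a fixed rule.

Several ingredients are known. Cutting a surface in order to compare with planar graphs was used for fixed genus by McDiarmid~\cite{McD}. Lemma~\ref{lem.cut} is a form of the planarisation results of~\cite{DV} and of Eppstein~\cite{Epp}; see also Erickson's notes~\cite{Eri}. We prove it in full, following Eppstein's use of breadth-first levels and truncated fundamental cycles, with the cycles chosen greedily as in~\cite{EW}. The range $o(n/\log^2 n)$ arises from planarisation also in Lu's work on graph compression~\cite{Lu}. Recording a tree with a few bits per edge, and paying more only for $O(g)$ special edges, is familiar from the encoding of maps~\cite{Turan,CFL}, and our gluing rule is a folding in the spirit of Stallings~\cite{Sta}. Lemma~\ref{lem.lower} is the lower bound argument of~\cite{MS}, with a path in place of a tree. What we add is the use of the cut for growing genus, and the count of gluings in Sections~\ref{subsec.upper} and~\ref{sec.sharp}.

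\subsection{Plan of the paper}

Section~\ref{sec.back} collects the standard facts about surfaces that we need. The two parts of Theorem~\ref{thm.main} are proved in Sections~\ref{sec.cut} and~\ref{sec.bounds}. Section~\ref{sec.sharp} contains the extra steps for Theorem~\ref{thm.sharp} and Corollary~\ref{cor.gc}, and Section~\ref{sec.concl} poses two questions.

\section{Some background on triangulations and curves}
\label{sec.back}

For embeddings in general see~\cite{MT}. A \emph{triangulation} is a connected graph, with loops and multiple edges allowed, cellularly embedded in a closed surface so that every facial walk has length 3. By Euler's formula, an $n$-vertex triangulation of a surface of Euler genus $h$ has $3(n+h-2)$ edges.

For $n\geqslant 3$, each $G\in\cE^h_n$ is a spanning subgraph of a triangulation of a surface of Euler genus at most~$h$. Indeed, we may join up the components of $G$ by edges drawn in faces. The resulting connected simple graph has a cellular embedding of Euler genus at most $h$. Its facial walks have length at least 3, and we divide the faces into triangles by diagonals.

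Let $K$ be a set of edges of an $n$-vertex triangulation. To \emph{cut along} $K$, take disjoint closed triangles, one for each face, and glue them together only along the \emph{uncut} edges, those not in $K$. The result is a compact surface $\Sigma$, perhaps with boundary and perhaps disconnected, whose components we call \emph{pieces}. Each edge in $K$ gives two boundary edges of $\Sigma$, its \emph{sides}. A vertex of degree $d$ in $K$ has $\max\{d,1\}$ \emph{copies} in $\Sigma$, so $\Sigma$ has between $n$ and $n+2|K|$ vertices. We call $K$ a \emph{planarising cut} if each piece is planar, that is, a sphere with zero or more holes.

Homology is always taken modulo 2. Curves are in general position; in particular they avoid the vertices and the boundary. We use three textbook facts.
\begin{itemize}
\item[(F1)] The first homology group of a closed surface of Euler genus $h$ is a vector space of dimension $h$.
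\item[(F2)] The parity of the number of crossings between two closed curves, or sums of closed curves, depends only on their homology classes.
\item[(F3)] A non-planar piece contains a handle or a M\"obius band, and so it contains two closed curves which cross exactly once.
\end{itemize}

\section{Short planarising cuts, proof of Theorem~\ref{thm.main} (a)}
\label{sec.cut}

For the rest of the paper we put
\[ t=t(n,h)=\big\lfloor 16\sqrt{h(n+h)}\,\big\rfloor . \]

\begin{lemma}\label{lem.cut}
Every $n$-vertex triangulation of a surface $S$ of Euler genus at most $h$ has a planarising cut $K$ with $2|K|\leqslant t$.
\end{lemma}

Before proving the lemma, we show that it gives part (a).

\begin{proof}[Proof of Theorem~\ref{thm.main} (a), using Lemma~\ref{lem.cut}]
Let $n\geqslant 3$ and $h=g(n)$. Extend $G\in\cE^h_n$ to a triangulation, cut as in the lemma, and keep just one copy of each edge of $G$. This gives a simple planar graph with at most $n+t$ vertices. Add isolated vertices and choose labels to obtain $H\in\cP_{n+t}$, in which one copy of each $v\in[n]$ is labelled $v$. We can recover $G$ from $H$ and a function $[n+t]\setminus[n]\to[n]$ which sends each further copy to its original. Hence
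\[ |\cP_n| \;\leqslant\; |\cA^g_n| \;\leqslant\; n^t\,|\cP_{n+t}| . \]
If $g(n)=o(n/\log^2 n)$ then $t=o(n/\log n)$, so $n^t(n+t)!=e^{o(n)}n!$. The result follows from~(\ref{eqn.planar}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.cut}]
If $h=0$ take $K=\emptyset$. Otherwise let $k=\lceil\sqrt{(n+h)/h}\,\rceil$, and let $T$ be a breadth-first spanning tree. The \emph{height} of an edge is the larger of the distances of its ends from the root. Two edges of a triangle differ in height by at most 1.

For each edge $x$ outside $T$, let $C_x$ be the cycle in $T+x$. Run through these edges in non-decreasing order of height, and \emph{select} $x$ if the homology class of $C_x$ is not in the span of the classes of the earlier cycles. By (F1), at most $h$ edges are selected. Modulo 2, a closed walk is the sum of the cycles $C_x$ over its edges $x$ outside $T$. So, for every $b$,
\begin{itemize}
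\item[$(*)$] a closed walk whose edges have height at most $b$ is homologous to a sum of cycles $C_x$, where each $x$ is selected and has height at most $b$.
\end{itemize}

Choose $r$ such that at most $3(n+h)/k$ edges have height congruent to $r$ modulo $k$. Let $K$ consist of these edges and, for each selected edge $x$, of height $i$ say, the edges of $C_x$ of height greater than $i-k$. Apart from $x$, the cycle $C_x$ has at most two edges of each height, and none of height greater than $i$. Thus
\[ |K| \;\leqslant\; 3(n+h)/k+(2k+1)h \;\leqslant\; 5\sqrt{h(n+h)}+3h \;\leqslant\; 8\sqrt{h(n+h)} . \]

Cut along $K$, and suppose that some piece $P$ is not planar. By (F3) it contains closed curves $\alpha$ and $\beta$ which cross exactly once. Any two uncut edges of $P$ are linked by a sequence of uncut edges in which consecutive terms share a triangle. Hence their heights all lie strictly between $b-k$ and $b$, for some $b\equiv r \pmod k$. Each triangle of $P$ has an uncut edge, so all edges of $P$ have height at most $b$.

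Push $\alpha$ onto the edges of the triangles that it visits. By $(*)$, it is homologous in $S$ to a sum of cycles $C_x$ with $x$ selected and of height at most $b$. Every edge of such a cycle is in $K$ or has height at most $b-k$, so it is not an uncut edge of $P$. Therefore $\beta$ misses all these cycles. As $\beta$ crosses $\alpha$ once, this contradicts (F2).
\end{proof}

\section{Lower and upper bounds on $|\cA^g_n|$, proof of Theorem~\ref{thm.main} (b)}
\label{sec.bounds}

Let $\cC^h_n$ be the set of connected graphs on $[n]$ with exactly $n-1+h$ edges. Part (b) follows from two lemmas, which we prove in the next two subsections.

\begin{lemma}\label{lem.lower}
For $n\geqslant 6$ and $0\leqslant h\leqslant n^2/4$, we have $\cC^h_n\subseteq\cA^h_n$ and $|\cC^h_n|\geqslant 2^{-n}\big(n^2/(8h)\big)^h\,n!$.
\end{lemma}

\begin{lemma}\label{lem.upper}
For $n\geqslant 3$ and $h\geqslant 0$,
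\[ |\tE^h_n| \;\leqslant\; D\sum_{N=n}^{n+t}|\tP_N|, \qquad\mbox{where}\quad D=\Big(\frac{42e(n+t)}{t}\Big)^{t}(2h)^h . \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.main} (b), using Lemmas~\ref{lem.lower} and~\ref{lem.upper}]
Let $n$ be large and $h=g(n)\leqslant cn$, where $c\geqslant 1$ is a constant. Then $(n^2/(8h))^h\geqslant (8c^2)^{-cn}h^h$, so Lemma~\ref{lem.lower} gives the first inequality. The second holds since a graph has at most $n!$ labellings. Finally, $t=O(n)$ and $(1+n/t)^t\leqslant e^n$, so $D\leqslant e^{O(n)}h^h$. The third inequality now follows from Lemma~\ref{lem.upper} and~(\ref{eqn.planar}).
\end{proof}

\subsection{Lower bound: proof of Lemma~\ref{lem.lower}}

By Euler's formula, a cellular embedding of a graph in $\cC^h_n$ with $f$ faces has Euler genus $h+1-f\leqslant h$. Any rotation system gives an orientable cellular embedding, and if $h\geqslant 1$ then twisting one edge of a cycle gives a non-orientable one. Thus $\cC^h_n\subseteq\cO\cE^h_n\cap\cN\cE^h_n\subseteq\cA^h_n$.

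Now take one of the $n!/2$ paths with vertex set $[n]$, and add $h$ of the $m=\binom{n-1}{2}\geqslant n^2/4$ missing edges. A graph is obtained at most $2^{n-1+h}$ times, as the path is a subset of its edges. Since $\binom{m}{h}\geqslant (m/h)^h$, we have
\[ |\cC^h_n| \;\geqslant\; 2^{-n-h}\binom{m}{h}\, n! \;\geqslant\; 2^{-n}\Big(\frac{n^2}{8h}\Big)^{h} n!, \]
as required. \qed

\subsection{Upper bound: proof of Lemma~\ref{lem.upper}}
\label{subsec.upper}

In Section~\ref{sec.cut} we paid a factor $n$ for each extra copy of a vertex. The following observation allows us to describe the gluing more cheaply.

\begin{lemma}\label{lem.forest}
In a triangulation of a surface of Euler genus at most $h$, an inclusion-minimal planarising cut $K$ consists of a forest and at most $h$ further edges.
\end{lemma}

\begin{proof}
Two planar surfaces glued along one boundary arc form a planar surface. So, by minimality, the two sides of each edge $x\in K$ lie in the same piece. (To make every side an arc, trim off small neighbourhoods of the vertices; this does not affect planarity.) Hence some closed curve crosses $x$ once and meets $K$ nowhere else. By (F2), no non-zero element of the cycle space of $K$ is homologous to zero. By (F1), this space has dimension at most $h$.
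\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.upper}]
Extend $G\in\cE^h_n$ to a triangulation. By Lemmas~\ref{lem.cut} and~\ref{lem.forest} there is a planarising cut $K$ with $2|K|\leqslant t$, which contains a forest $F$ with $|K\setminus F|\leqslant h$. Root each tree of $F$, so that every edge of $F$ joins a child to its parent. Cut along $K$ to form $\Sigma$, and number the vertices of $\Sigma$ by $[N]$, where $n\leqslant N\leqslant n+t$. Direct each boundary cycle of $\Sigma$. Distinct sides then have distinct tails, so we may record a side as the ordered pair of its ends.

\smallskip\noindent
\emph{Encoding.} The \emph{code} of $G$ has three parts.
\begin{itemize}
\item[(i)] The graph $H\in\cP_N$ in which two distinct vertices are adjacent if they are joined in $\Sigma$ by a side or by an uncut edge of $G$.
\item[(ii)] The set of sides, each with two marks. The first says whether the side comes from $F$ and runs from child to parent, comes from $F$ and runs from parent to child, or comes from $K\setminus F$; in the last case the side is \emph{special}. The second says whether its ends are copies of adjacent vertices of $G$.
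\item[(iii)] The pairing of the special sides, and for each pair the one of the two possible ways in which it is glued.
\end{itemize}

\noindent
\emph{Decoding.} First glue the special sides as in (iii). Then repeat the following step for as long as possible: if the child ends of two unglued sides are by now the same vertex, glue these sides, identifying their parent ends. Each step is correct, since a vertex has at most one edge to a parent.

Suppose that some edge of $F$ has not yet been reglued, and choose such an edge with its child $v$ as far from the root as possible. All other edges of $K$ at $v$ have been reglued. So the cyclic sequence of triangle corners around $v$ is broken in only one place, and the copies of $v$ have already been merged. Thus another step is possible. It follows that the process reglues all of $K$, and merges the copies of every vertex. The edges of $G$ are the images of the edges of $H$, apart from those ruled out by a second mark. Hence the code determines $G$ up to isomorphism.

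\smallskip\noindent
\emph{Counting.} Fix $H\in\cP_N$. It has at most $3N$ edges, so at most $7N$ ordered pairs consist of equal or adjacent vertices. A side can be marked in six ways. Thus (ii) is a subset of size at most $t$ of a set of size at most $M=42(n+t)$, and there are at most $\sum_{i\leqslant t}\binom{M}{i}\leqslant (eM/t)^t$ choices for it. If there are $2j\leqslant 2h$ special sides, then there are $(2j)!/j!\leqslant (2h)^h$ choices for (iii). So at most $D$ codes have first part $H$. We may number the vertices of $\Sigma$ so that $H$ is a fixed representative of its isomorphism class, and the lemma follows.
\end{proof}

The proof of Theorem~\ref{thm.main} is now complete.

\section{Estimating $|\cA^g_n|$ for sublinear genus, proof of Theorem~\ref{thm.sharp}}
\label{sec.sharp}

We need a labelled version of Lemma~\ref{lem.upper}.

\begin{lemma}\label{lem.labelled}
For $n\geqslant 3$ and $h\geqslant 0$, with $D$ as in Lemma~\ref{lem.upper},
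\[ \frac{|\cE^h_n|}{n!} \;\leqslant\; D\sum_{N=n}^{n+t}\binom{N}{n}\frac{|\cP_N|}{N!} . \]
\end{lemma}

\begin{proof}
Given $G\in\cE^h_n$, fix all the choices in the proof of Lemma~\ref{lem.upper} except for the numbering. Give the number $v$ to one fixed copy of each $v\in[n]$. The other vertices of $\Sigma$ can be numbered in $(N-n)!$ ways, and each resulting code determines $G$ as a labelled graph.

These $(N-n)!$ codes are distinct. For, as we have seen, a code determines which sides are glued together, and at which ends. If $v$ has several copies, start at the one numbered $v$, cross its outgoing side, and continue around $v$. We visit the copies of $v$ in an order which does not depend on the numbering, and the code tells us their numbers in this order. So the code determines the numbering.

Hence at most $D\,|\cP_N|/(N-n)!$ graphs $G$ give rise to any one value of $N$. Now sum over $N$ and divide by~$n!$.
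\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}]
\emph{Upper bounds.} Let $h=g(n)=o(n)$. Then $t=o(n)$, so $D=e^{o(n)}g^g$ and $\binom{n+t}{n}=e^{o(n)}$. Both bounds follow from Lemmas~\ref{lem.upper} and~\ref{lem.labelled} and~(\ref{eqn.planar}).

\smallskip\noindent
\emph{Lower bounds.} For those $n$ with $g(n)<6$ it is enough that $\cP_n\subseteq\cA^g_n$. Otherwise, Lemma~\ref{lem.lower} gives $|\cC^g_g|\geqslant 16^{-g}g^g\,g!$. The disjoint union of a graph in $\cC^g_g$ and a planar graph on $[n]\setminus[g]$ is in $\cA^g_n$, since the planar graph can be drawn inside a face. Up to isomorphism, the two graphs are determined by their union and a choice of one of its components. Hence
\[ |\cA^g_n|\geqslant 16^{-g}g^g\,g!\;|\cP_{n-g}| \qquad\mbox{and}\qquad |\tA^g_n|\geqslant n^{-1}\,16^{-g}g^g\,|\tP_{n-g}| . \]
Since $g!\,(n-g)!=n!/\binom{n}{g}=e^{o(n)}n!$, both bounds follow from~(\ref{eqn.planar}).
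\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.gc}]
If $g(n)(\log n)/n\to c$ then $g^g=e^{(c+o(1))n}$, so Theorem~\ref{thm.sharp} gives the stated growth constants. They are the planar ones when $c=0$. If $g(n)$ is not $o(n/\log n)$, then for some $\eps>0$ we have $g(n)\geqslant \eps n/\log n$ infinitely often. Comparison with the genus function $\lfloor \eps n/\log n\rfloor$ gives $\limsup\,(|\cA^g_n|/n!)^{1/n}\geqslant e^{\eps}\gp$ and $\limsup|\tA^g_n|^{1/n}\geqslant e^{\eps}\tgp$.
\end{proof}

\section{Concluding remarks and questions}
\label{sec.concl}

On the exponential scale, allowing Euler genus $g=o(n)$ multiplies the number of planar graphs by $g^g$, whether or not the graphs are labelled and whether or not the surfaces are orientable. When $g$ is linear in $n$, our cut may have linearly many edges, and the argument loses an exponential factor. If $g(n)\sim cn$ for a constant $c>0$, does $\big(|\cA^g_n|/(g^g\,n!)\big)^{1/n}$ converge? If it does, is the limit the same for $\cO\cE^g$ and $\cN\cE^g$?

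\end{document}
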